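\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bI}{\mathbf{I}}
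\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\triv}{\chi_{\mathrm{triv}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Hecke module structure on pro-$p$-Iwahori cohomology in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group over a $p$-adic field of ramification index $e$, let $h$ be its Coxeter number, and let $C$ be an algebraically closed field of characteristic $p$. We describe the action of the pro-$p$-Iwahori--Hecke algebra on $\Hh^i(I_1,C)$, for every $i$, by an explicit finite complex. In type $A$ we need only $p>2eh$, which is sharp when $e=1$. In the other types we need a bound quadratic in $eh$; when $e=1$ we obtain the composition factors in the sharp range $p>2h$. We deduce a decomposition of the cohomology indexed by parabolic subgroups, and show that it need not be semisimple.
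\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\qp$, let $G$ be the group of points of a split connected reductive $F$-group, and let $I_1$ be a pro-$p$-Iwahori subgroup. Fix an algebraically closed field $C$ of characteristic $p$, and let $\cH$ be the Hecke algebra of $I_1$ over $C$. Schneider's derived equivalence \cite{Sch} makes the $\cH$-modules $\Hh^i(I_1,\pi)$ basic invariants of a smooth representation $\pi$. They are hard to compute even when $\pi$ is trivial.

For $p\geq5$ and an irreducible root system, Kozio\l{} \cite{Ko1} determined $\Hh^1(I_1,C)$. It is a direct sum of trivial characters and simple supersingular modules, except that a principal series appears in type $A_1$ over $\qp$. He also treated the top degree and duality, which were taken further in \cite{OS1} and \cite{Ko2}. All degrees are understood for $\mathrm{GL}_2(\qp)$ and $\mathrm{SL}_2(\qp)$ (\cite{Ko1}, \cite{Ko2}, \cite{OS2}). For unramified $F$, Dotto--Le Hung \cite{DLH} computed in all degrees the summand on which the finite torus acts trivially. The underlying vector spaces can be approached through Lazard's spectral sequence, as in \cite{Kon}, and a degeneration theorem of Ardakov for this spectral sequence is reported in \cite[\S1]{DLH}. Our subject here is the Hecke action on the whole of the cohomology.

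We now state our results. Let $e$ be the ramification index of $F$, let $q=p^f$ be the size of its residue field, and put $d=ef$. Let $h$ be the largest Coxeter number of a component of the root system $\Phi$ (with $h=1$ for a torus). We work under one of two hypotheses.
\begin{enumerate}[(I)]
\item We have $p>2eh$, and $p>e^2r(h'+1)+e(r+1)$ for each component of $\Phi$ which is not of type $A$, where $r$ and $h'$ are the rank and Coxeter number of that component.
\item We have $e=1$ and $p>2h$.
\end{enumerate}
Let $\ii\subset\Lie G$ be the $\zp$-lattice corresponding to $I_1$. For $w$ in the pro-$p$ extended affine Weyl group, the formula
\begin{equation}\label{formula}
\xi\cdot\T_w=q^{\ell(w)}\,\xi\circ\Ad(w)
\end{equation}
defines an endomorphism of the Chevalley--Eilenberg complex $\bigwedge^\bullet\Hom(\ii,\zp)$, and hence of $\Hh^i(\ii,C)$.

\begin{thm*}[Theorem \ref{main}]
Under either hypothesis, \eqref{formula} makes $\Hh^i(\ii,C)$ an $\cH$-module for every $i$.
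\begin{enumerate}[(a)]
\item Under \textup{(I)}, the $\cH$-modules $\Hh^i(I_1,C)$ and $\Hh^i(\ii,C)$ are isomorphic.
\item Under \textup{(II)}, they have the same composition factors, with multiplicities.
\end{enumerate}
\end{thm*}

When $e=1$ and $G$ is not a torus, \eqref{formula} fails to define an $\cH$-module for every prime $p\leq 2h$ (Remark \ref{sharp}). So (II) is sharp, and so is (I) in type $A$ over unramified fields.

\begin{thm*}[Theorem \ref{decomp}]
Under either hypothesis, there is an isomorphism of $\cH$-modules
$$\Hh^i(\ii,C)\cong\bigoplus_{P=MN}\Ind_{\cH_M}^{\cH}\big(\fc_M^{\,i-d\dim N}\otimes\chi_P\big).$$
\end{thm*}

Here $P$ runs over the standard parabolic subgroups, and $\chi_P$ is the determinant of $M$ on $\Lie N$ composed with the mod-$p$ cyclotomic character. The module $\fc_M^j$ is a sum of explicit weight spaces in the cohomology for $M$, and the simple affine reflections of $M$ act by zero on its composition factors. When $\Phi$ is irreducible, $\fc^j_G$ is the sum of a module on which the affine Hecke algebra acts by its trivial character and a module with only supersingular factors. The exception in \cite{Ko1} is the one case in which $d\dim N=1$. The semisimplicity seen in degree one does not persist: it fails for $\Hh^3$ of $\mathrm{GL}_4(\qp)$ (Remark \ref{nonss}).

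One would like part (a) for all root systems as soon as $p>2eh$. We prove this only in type $A$. We also give no closed formula for the multiplicities of the supersingular factors, which must be computed from the complex. For $5\leq p\leq2eh$ our results do not recover those of \cite{Ko1}.

After the preliminaries of Sections \ref{notation} and \ref{liesect}, we lift Lie algebra classes to a unipotent algebraic group in Section \ref{lifting}, and compare the Hecke actions in Section \ref{comparison}. The decomposition is proved in Section \ref{alldegrees}. Several ingredients come from elsewhere. Lemma \ref{symbol} is a form of Lazard's spectral sequence \cite{Laz}, and the graded Lie algebra we use is the one described in \cite{DLH}. Excluding Frobenius twists by their weights is a standard device (cf.\ \cite{FP}). Proposition \ref{typeA} is a variant of the van Est construction, and the obstruction in Proposition \ref{unram} is of the kind studied by Petrov \cite{Pet}. The summands in Theorem \ref{decomp} are those suggested by the theory of derived ordinary parts (cf.\ \cite{Ko2}).

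\section{Notation and Preliminaries}\label{notation}

\subsection{Basic notation}
Let $\fo$, $\varpi$ and $k_F$ be the ring of integers, a uniformizer and the residue field of $F$. The letter $\sigma$ runs over the $f$ embeddings $k_F\to C$. Fix a split maximal torus $T$, positive roots $\Phi^+$ with half-sum $\rho$, and a Chevalley system $(X_\alpha)_{\alpha\in\Phi}$. Put
$$\ii=\big(X_*(T)\otimes\varpi\fo\big)\oplus\bigoplus_{\alpha\in\Phi^+}\fo X_\alpha\oplus\bigoplus_{\alpha\in\Phi^-}\varpi\fo X_\alpha,$$
viewed as a Lie algebra over $\zp$. Let $I_1\subset I$ be the corresponding pro-$p$-Iwahori and Iwahori subgroups.

Let $W_0$ be the finite Weyl group, and put $\tW=N_G(T)/(T\cap I_1)$, with length function $\ell$ and length-zero subgroup $\tO$. We lift $\tW$ to the subgroup of $N_G(T)$ generated by the standard lifts of the simple reflections and the elements $\mu(\varpi)$ and $\mu([x])$, for $\mu\in X_*(T)$ and $x\in k_F^\times$. In particular $T(k_F)\subset\tO$. Affine roots are written $\alpha+j\delta$. Throughout, $s\in\tW$ denotes the standard lift of the reflection in a simple affine root $\ba$, and $\alpha$ is then the gradient of $\ba$.

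\subsection{Hecke algebras}\label{hecke}
The algebra $\cH$ has basis $(\T_w)_{w\in\tW}$. By \cite{Vi1}, it is presented by the relations $\T_w\T_{w'}=\T_{ww'}$ when lengths add, and
\begin{equation}\label{quad}
\T_s^2=\T_s\sum_{x\in k_F^\times}\T_{\alpha^\vee([x])}.
\end{equation}
It is generated by the $\T_s$ and the $\T_\omega$ with $\omega\in\tO$. The $\T_s$ and $T(k_F)$ generate the affine subalgebra $\cH_\aff$. The trivial character $\triv$ sends $\T_w$ to $q^{\ell(w)}$. On $\Hh^i(I_1,C)$, the element $\T_w$ acts on the right by restriction to $I_1\cap wI_1w^{-1}$, pullback along $g\mapsto wgw^{-1}$, and corestriction.

Suppose $\Phi$ is irreducible. A simple module is supersingular if it is killed by every $\T_s$ and some $\alpha^\vee(k_F^\times)$ acts nontrivially on it; this is a case of the criterion recalled in \cite[\S3.2]{Ko1}.

Let $P=MN$ be a standard parabolic subgroup, with opposite $P^-=MN^-$. An element $m\in M$ is \emph{positive} if conjugation by $m$ maps $I_1\cap N$ into itself and conjugation by $m^{-1}$ maps $I_1\cap N^-$ into itself. The $\T^M_m$ with $m$ positive span a subalgebra $\cH_M^+$ of $\cH_M$, which embeds in $\cH$ by $\T_m^M\mapsto\T_m$. One sets $\Ind_{\cH_M}^{\cH}(\cM)=\cM\otimes_{\cH_M^+}\cH$. This module has dimension $[W_0:W_{M,0}]\dim\cM$ (\cite{Vi5}, \cite{OV}). For a character $\chi$ of $M$, we let $\cM\otimes\chi$ be $\cM$ with $\T^M_m$ acting by $\chi(m)^{-1}\T_m^M$. Finally, put
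$$\varepsilon(y)=\mathrm{N}_{F/\qp}(y)|y|_F\bmod p,\qquad\chi_P(m)=\varepsilon\big({\det}_F(\Ad(m)|\Lie N)\big).$$

\subsection{Small weights}
Call $\lambda\in\bbZ\Phi$ \emph{small} if $|\langle\lambda,\beta^\vee\rangle|\leq2e(h-1)$ for all $\beta\in\Phi$. Coroots have height at most $h-1$, so a sum of roots in which no root occurs more than $e$ times is small.

\begin{lemma}\label{small}
Assume $p>2eh$.
\begin{enumerate}[(a)]
\item Two small weights which are congruent modulo $p\bbZ\Phi$ are equal.
\item A tuple $\lambda=(\lambda_\sigma)$ of small weights is determined by the character $\prod_\sigma\sigma\circ\lambda_\sigma$ of the $k_F$-points of the adjoint torus.
\item This character is trivial on $\beta^\vee(k_F^\times)$ if and only if $\langle\lambda_\sigma,\beta^\vee\rangle=0$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero element of $\bbZ\Phi$ is not minuscule, so it pairs to at least $2$ with some coroot. Since $4e(h-1)<2(p-1)$, this gives (a).

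For (b), number the embeddings by $\bbZ/f$ so that $\sigma_{j+1}=\sigma_j^p$. Let $(\nu_j)$ be the difference of two tuples with the same character. Then $\sum_{i=0}^{f-1}p^i\nu_{i+j}=(q-1)\mu_j$ with $\mu_j\in\bbZ\Phi$, and $\nu_j=p\mu_{j+1}-\mu_j$. If $m$ is the maximum of all $\langle\mu_j,\beta^\vee\rangle$, then $(p-1)m\leq4e(h-1)$. Hence $m<2$, and all $\mu_j$ vanish.

For (c), a sum $\sum_{j=0}^{f-1}p^jn_j$ with $|n_j|<p-1$ is divisible by $q-1$ only if all $n_j$ vanish.
\end{proof}

\section{Hecke operators on Lie algebra cohomology}\label{liesect}

Let $\cC^\bullet=\bigwedge^\bullet\Hom(\ii,\zp)$ be the Chevalley--Eilenberg complex. For a lattice $\fl$ write $\bar\fl=\fl\otimes_{\zp}C$. Thus $\bar\cC^\bullet$ computes $\Hh^*(\ii,C)=\Hh^*(\bar\ii)$. If $\xi\in\cC^\bullet$, then $\xi\circ\Ad(w)$ is integral on $\ii\cap\Ad(w)^{-1}\ii$, which has index $q^{\ell(w)}$ in $\ii$. By elementary divisors, \eqref{formula} preserves $\cC^\bullet$. Clearly
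\begin{equation}\label{braid}
\T_w\T_{w'}=q^{\ell(w)+\ell(w')-\ell(ww')}\,\T_{ww'}\quad\text{on }\cC^\bullet.
\end{equation}
So the braid relations hold on $\bar\cC^\bullet$, and $\T_s^2=0$ there.

We have $\bar\ii=\bigoplus_\sigma\bar\ii_\sigma$. Each $\bar\ii_\sigma$ has a basis consisting of the $\varpi^jX_\beta$, for $e$ consecutive values of $j$, and the $\varpi^j\mu$, for $1\leq j\leq e$ and $\mu$ in a basis of $X_*(T)$. Assigning them the weights $\beta+j\delta$ and $j\delta$ grades the Lie algebra. We give a covector the weight of the dual basis vector, and keep this sign convention for functions, forms and modules. A \emph{weight} of $\bar\cC^\bullet$ is thus a tuple $(\lambda_\sigma+k_\sigma\delta)_\sigma$, in which each $\lambda_\sigma$ is small. Its \emph{type} is $(\lambda,k)$, where $\lambda=(\lambda_\sigma)$ and $k=\sum k_\sigma$. The top form has weight $k_0\delta$ at each $\sigma$, where
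$$k_0=e^2|\Phi^+|+\tfrac12e(e+1)\dim T.$$

Put $\kk=\ii\cap\Ad(s)\ii$. This lattice is stable under $s$, and is obtained from $\ii$ by multiplying the $\alpha$-root lattice by $\varpi$. It is graded modulo $p$ in the same way. Multiplication by $q$ defines a map of complexes $\tr:\bigwedge^\bullet\Hom(\kk,\zp)\to\cC^\bullet$, and
$$\T_s=\tr\circ\, s^*\circ\res,\qquad\tr(\xi\wedge\res\xi')=\tr(\xi)\wedge\xi'.$$
After extending scalars to the Witt vectors of $C$, we get a basis of $\kk$ by multiplying the $f$ basis vectors of weight $\ba$ by $p$; their weight then becomes $\ba+e\delta$. So, modulo $p$, the map $\tr$ kills a monomial unless it contains all $f$ covectors of weight $\ba+e\delta$, and it replaces these by the covectors of weight $\ba$. In particular $\tr$ is bijective in top degree and lowers each $k_\sigma$ by $e$. We obtain the following rule.
\begin{quote}
The operator $\T_s$ sends the weight $(\hat\lambda_\sigma)$ to $(s\hat\lambda_\sigma-e\delta)$. It is nonzero on a monomial exactly when, for every $\sigma$, the monomial contains the covector of weight $e\delta-\ba$ and omits that of weight $\ba$.
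\end{quote}

For $S\subset\Phi$, let $\ii_S$ be the sum of the root lattices of $\ii$ indexed by $S$, and let $v_S\in\cC^\bullet$ be a generator of the top exterior power of its dual. If the remaining root lattices and the torus part span a subalgebra, then $v_S$ is a cocycle modulo $p$. Indeed, this subalgebra acts nilpotently on $\bar\ii$, hence with trace zero on the quotient, so that $v_S$ is a relative cochain of top degree.

\section{Lifting cohomology classes}\label{lifting}

\textbf{In this section $p>2eh$, and $G$ is either $\mathrm{GL}_n(F)$ with $n\geq2$ or adjoint and simple.}

\subsection{Three cohomologies}
Give the weight $\beta+j\delta$ the \emph{depth} $(\mathrm{ht}(\beta)+jh)/eh$, and extend additively. This defines a valuation on $\ii$ with values at least $1/eh>1/(p-1)$. By \cite[Proposition 3.4]{LS} and Lazard's correspondence \cite[IV.3.2.6]{Laz}, the exponential identifies $\ii$, with the Campbell--Hausdorff law, with $I_1$. It carries this valuation to a $p$-valuation, and identifies the associated graded Lie algebras (see also \cite[\S3]{DLH}).

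Let $\fl$ be $\ii$, or $\kk$, or the intersection of one of these with the sum of the root spaces in a closed set of positive roots for some ordering. Brackets of length $eh+1$ in $\fl$ lie in $p\fl$. For $\ii$ this follows by counting heights; for $\kk$, count heights giving $\ba$ height zero. The Campbell--Hausdorff term of degree $m$ has denominator dividing $p^{\lfloor(m-1)/(p-1)\rfloor}$, up to a unit \cite[IV.3.2.2]{Laz}. As $p-1\geq2eh$, the terms of degree at least $p$ lie in $p\fl$.

Therefore $L=\exp\fl$ is a closed subgroup of $I_1$, and reduction is a homomorphism $L\to\bL(C)$. Here $\bL$ is the unipotent algebraic group given by $\bar\fl$ with the truncated Campbell--Hausdorff law. For $\fl=\kk$ we get $K=I_1\cap sI_1s^{-1}$, and for $\fl=\ii$ we write $\bI$ for $\bL$. The rational cohomology $\Hh^*(\bL)=\Hh^*(\bL,C)$ is graded by weights. There are two ring homomorphisms, functorial in $\fl$:
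$$\Hh^*(\bL)\to\Hh^*(\bar\fl),\quad x\mapsto x|_\fl,\qquad\qquad\Hh^*(\bL)\to\Hh^*(L,C),\quad x\mapsto x|_L.$$

\begin{lemma}\label{symbol}
Let $D$ be the rank of $\fl$.
\begin{enumerate}[(a)]
\item If $\phi$ is a weight-preserving section of $x\mapsto x|_\fl$, then $a\mapsto\phi(a)|_L$ is bijective.
\item There is an isomorphism $\kappa_L:\bigwedge^D\bar\fl^*\to\Hh^D(L,C)$ such that $x|_L=\kappa_L(x|_\fl)$ for each homogeneous $x\in\Hh^D(\bL)$ whose depth is at most that of the top form.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $C[[L]]$ by the $p$-valuation. Its associated graded algebra is $U(\bar\fl)$, by \cite[III.2.3.3]{Laz}. Dually, the continuous cochains of $L$ have an exhaustive increasing filtration, bounded below, whose associated graded complex is the graded dual of the bar complex of $U(\bar\fl)$. This gives a spectral sequence from $\Hh^*(\bar\fl)$ to $\Hh^*(L,C)$.

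For $g\in L$, the operator $g-1$ on polynomial functions is the derivation given by the leading term of $\log g$, plus operators which lower depth further. So a polynomial cochain of depth $w$ restricts to a cochain in filtration $w$, whose symbol is its Taylor expansion. In case (a), choose homogeneous cocycles lifting a homogeneous basis of $\Hh^*(\bar\fl)$. The map from their span to the cochains of $L$ is a quasi-isomorphism on associated graded complexes, and so is a quasi-isomorphism.

For (b), we have $\Hh^D(\bar\fl)=\bigwedge^D\bar\fl^*$ because $\bar\fl$ is nilpotent. Also $\Hh^D(L,C)$ is one-dimensional, since $L$ is a Poincar\'e group \cite[V.2.5.8]{Laz}. Hence the spectral sequence identifies these two lines, and the lower steps of the filtration on $\Hh^D(L,C)$ vanish.
\end{proof}

\begin{lemma}\label{twists}
Let $\cM$ be a finite-dimensional graded rational $\bL$-module. Every weight of $\Hh^*(\bL,\cM)$ has the form $\hat\lambda+p\hat\nu$, where $\hat\lambda$ is a weight of $\bigwedge\bar\fl^*\otimes\cM$ and $\hat\nu$ is a sum of weights of $\bar\fl$. Restriction to $\Hh^*(\bar\fl,\cM)$ is bijective in any weight which has no such expression with $\hat\nu\neq0$. The same holds for each factor $\bar\fl_\sigma$.
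\end{lemma}

\begin{proof}
Filter the two bar complexes by order of vanishing at the identity. The filtrations are finite in each weight. On associated graded complexes we get the restriction map for the vector group $\bar\fl$, acting trivially on $\cM$. By \cite[I.4.27]{Jan}, a vector group with dual $E$ has cohomology
\begin{equation}\label{vector}
\textstyle\bigwedge\big(\bigoplus_{j\geq0}E^{(j)}\big)\otimes\mathrm{Sym}\big(\bigoplus_{j\geq1}E^{(j)}\big),
\end{equation}
where $E^{(j)}$ is the Frobenius twist, and the two sets of generators have degrees $1$ and $2$. Restriction to the Lie algebra is the projection onto $\bigwedge E$. Both claims follow.
\end{proof}

\begin{defn}
A \emph{lifting} is a weight-preserving, $\tO$-equivariant section $\phi$ of $\Hh^*(\bI)\to\Hh^*(\bar\ii)$. We then put $\phi_s(a)=s^*(\phi(a)|_{\bK})$. The lifting is \emph{strict} if, for every $s$ and all homogeneous $a,b$ of complementary degrees, each of
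$$\phi(a)\cup\phi(b)\in\Hh^*(\bI),\qquad\phi_s(a)\cup\phi(b)|_{\bK}\in\Hh^*(\bK)$$
vanishes whenever its type is $(0,k)$ with $k$ larger than for the top form of $\bar\ii$, respectively $\bar\kk$.
\end{defn}

\subsection{Existence of liftings}

\begin{prop}\label{typeA}
If $G=\mathrm{GL}_n(F)$, there is a strict lifting.
\end{prop}

\begin{proof}
Let $\fl$ be $\ii$ or $\kk$. It is closed under matrix multiplication, and $A=\bar\fl$ is an associative algebra with $A^{en+1}=0$. The truncated exponential identifies $\bL$ with $1+A$. We have $A=\bigoplus A_{\sigma,j}$, where $A_{\sigma,j}$ is the left ideal of matrices supported in column $j$ at $\sigma$.

Write a point of $\bL$ as $1+x$. Grade the de Rham complex of $\bL$ by the degree in each column $x_{\sigma,j}$, counting differentials as well as functions. For $\mathbf m=(m_{\sigma,j})$, let $V(\mathbf m)$ be the subcomplex with degrees at most $\mathbf m$. Left translation is an affine transformation of each column separately, so it preserves $V(\mathbf m)$. If $0\leq m_{\sigma,j}<p$ for all $\sigma,j$, then contraction with the Euler fields of the columns shows that $V(\mathbf m)$ is a resolution of $C$.

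In that case a closed left-invariant $i$-form $\xi\in V(\mathbf m)$ is a morphism $C[-i]\to V(\mathbf m)\simeq C$ of complexes of $\bL$-modules. It therefore defines a class $[\xi]\in\Hh^i(\bL)$. This class is unchanged on increasing $\mathbf m$, and is compatible with products, as long as all degrees stay below $p$. Moreover $[\xi]|_\fl$ is the class of $\xi$. To see this, note that Taylor expansion maps $V(\mathbf m)$ to the standard injective resolution $U(\bar\fl)^*\otimes\bigwedge^\bullet\bar\fl^*$ of $C$, and is the identity on invariant forms.

Now take $\fl=\ii$. We claim that an invariant form of type $(\lambda,k)$ lies in $V(\mathbf m_\lambda)$, where $\mathbf m_\lambda=(en-\lambda_{\sigma,l})$ and $\lambda_{\sigma,l}$ is the $l$-th coordinate of $\lambda_\sigma\in\bbZ^n$. It is enough to work at one $\sigma$, which we omit, and with a monomial $\prod_j\xi_{S_j}$, where $S_j$ is a subset of the basis of $A_j$. Let $\Gamma_j$ be the matrix of left multiplication by $1+x$ on $A_j$. It is unipotent, and column $j$ of the Maurer--Cartan form is $\Gamma_j^{-1}\mathrm{d}x_j$. By Jacobi's identity,
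$$\xi_{S_j}=\sum_{S'}\det(\Gamma_j^{-1})_{S_j,S'}\,\mathrm{d}x_{S'}=\sum_{S'}\pm\det(\Gamma_j)_{S'^c,S_j^c}\,\mathrm{d}x_{S'}.$$
If a basis vector $y\in A_j$ lies in row $l$, the column of $\Gamma_j$ indexed by $y$ is $y+x_ly$. It is affine in $x_l$ and involves no other column of $x$. There are $e$ such vectors. So the coefficients above have degree at most $e-\#(S_j\cap\text{row }l)$ in $x_l$. Including the differentials, the monomial has degree in $x_l$ at most
$$en-\sum_j\#(S_j\cap\text{row }l)+\#S_l=en-\lambda_l,$$
as claimed.

Since $|\lambda_l|\leq e(n-1)$, all these degrees are less than $p$. Thus $\xi\mapsto[\xi]$, computed in $V(\mathbf m_\lambda)$, is a weight-preserving section $\phi$. The map $\bar\kk\to\bar\ii$ is an algebra homomorphism preserving columns, while $s$ and $\tO$ act by algebra automorphisms permuting columns. So $\phi$ is $\tO$-equivariant, and $\phi_s([\xi])=[s^*\res\xi]$, computed in the complex $V(\mathbf m_{s\lambda})$ for $\bK$.

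Finally, every entry of $\mathbf m_\lambda+\mathbf m_{-\lambda}$ equals $2en<p$. Hence each product in the definition of strictness is the class of an invariant form of top degree. That form is zero unless it has the weight of the top form.
\end{proof}

\begin{prop}\label{quadratic}
If $G$ is adjoint and simple of rank $r$, and $p>e^2r(h+1)+e(r+1)$, there is a strict lifting.
\end{prop}

\begin{proof}
The hypothesis says that $p>2k_0+e$. For $\fl=\ii$ or $\kk$, restriction $\Hh^*(\bL)\to\Hh^*(\bar\fl)$ is bijective in any weight with all $\lambda_\sigma$ small and all $k_\sigma<p$. Indeed, in an expression as in Lemma \ref{twists}, each $\hat\nu_\sigma$ is a multiple of $\delta$ by Lemma \ref{small}(a), and a nonzero multiple forces $k_\sigma\geq p$. The weights of $\bar\cC^\bullet$ have $k_\sigma\leq k_0$, so inverting restriction defines a lifting $\phi$.

Let $a$ lie in one weight space. If $\res a=0$, then $\phi(a)|_{\bK}=0$. Otherwise the weight of $\phi_s(a)$ occurs in $\bigwedge\bar\kk^*$, and so has $k_\sigma\leq k_0+e$. Thus the products in the definition of strictness lie in weights with $\lambda=0$ and $k_\sigma\leq2k_0+e<p$. They are determined by their restrictions to the Lie algebra, which vanish.
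\end{proof}

\begin{prop}\label{unram}
If $G$ is adjoint and simple and $e=1$, there is a lifting.
\end{prop}

\begin{proof}
The group $\tO$ is finite of order prime to $p$. By averaging and the K\"unneth formula, it suffices to prove that $\Hh^*(\bI_\sigma)\to\Hh^*(\bar\ii_\sigma)$ is surjective.

We have $\bar\ii_\sigma=\fn\ltimes\fv$, where $\fn$ is spanned by the positive root vectors, and $\fv$ is the abelian ideal spanned by the other basis vectors. Accordingly $\bI_\sigma=\bU\ltimes\fv$. Let $\bB$ be the semidirect product of $\bU$ with the torus having character group $\bbZ\Phi$, and put $E=\fv^*$. Let $R_k$ be the part of polynomial degree $k$ in the normalized cochain complex of the vector group $\fv$. It is a complex of $\bB$-modules in degrees at most $k$, with top cohomology $\bigwedge^kE$. On the part where the coefficient of $\delta$ is $k$, the restriction map is the composite
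$$\Hh^i(\bU,R_k)\longrightarrow\Hh^{i-k}(\bU,\textstyle\bigwedge^kE)\longrightarrow\Hh^{i-k}(\fn,\bigwedge^kE).$$
The second map is surjective by Lemmas \ref{twists} and \ref{small}(a). For the first, we show that $R_k\to\bigwedge^kE[-k]$ has a section in the derived category of $\bB$-modules.

For $k<p$ this map is a quasi-isomorphism, by \eqref{vector}. For $k=p$ the remaining cohomology consists of two copies of $E^{(1)}$, so it is enough to show that $\Ext^*_{\bB}(\bigwedge^pE,E^{(1)})=0$. Suppose not. By Lemma \ref{twists} there are then a weight $\mu$ of $\bigwedge^pE^*$ and a weight $\nu$ of $\bigwedge\fn^*$ with $\mu+\nu\in p\bbZ\Phi$. Both are sums of distinct positive roots, and $\mu\neq0$ because $p$ exceeds the rank. Both $\mu-\rho$ and $\nu-\rho$ lie in the convex hull of $W_0\rho$, so
$$|\langle\mu+\nu,\beta^\vee\rangle|\leq2(h-1)+2<p$$
for each simple root $\beta$. This forces $\mu+\nu=0$, a contradiction.

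In general $k\leq\dim E<p^2$, so $k=ap+b$ with $0\leq a,b<p$. Comultiplication and the cup product give
$$\textstyle\bigwedge^kE[-k]\longrightarrow\big(\bigwedge^pE[-p]\big)^{\otimes a}\otimes\bigwedge^bE[-b]\longrightarrow R_p^{\otimes a}\otimes R_b\longrightarrow R_k.$$
On top cohomology this is multiplication by $k!/(p!^ab!)$, which is congruent to the unit $a!$ modulo $p$. Rescaling gives the section.
\end{proof}

\section{Comparison of Hecke actions}\label{comparison}

We keep the assumptions of Section \ref{lifting} until Theorem \ref{main}. Let $\phi$ be a lifting, and put $\psi(a)=\phi(a)|_{I_1}$. By Lemma \ref{symbol}(a), $\psi$ is an isomorphism $\Hh^*(\bar\ii)\to\Hh^*(I_1,C)$, and it commutes with $\T_\omega$ for $\omega\in\tO$.

\begin{prop}\label{equiv}
Let $a\in\Hh^i(\bar\ii)$ have type $(\lambda,k)$, and let $(s\lambda,k')$ be the type to which $\T_s$ sends $(\lambda,k)$. Then
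$$\psi^{-1}\big(\psi(a)\cdot\T_s\big)-a\cdot\T_s$$
is a sum of classes of types $(s\lambda,k'')$ with $k''<k'$. If $\phi$ is strict, it is zero.
\end{prop}

\begin{proof}
Define $u\in C$ by $\cores\circ\,\kappa_K=u\,\kappa_{I_1}\circ\tr$ on top forms. We first prove the statement with $u(a\cdot\T_s)$ in place of $a\cdot\T_s$, and then show that $u=1$.

\smallskip
(a) Put $a'=s^*\res a$. Then $a\cdot\T_s=\tr(a')$ and $\psi(a)\cdot\T_s=\cores(\phi_s(a)|_K)$. Let $b$ have complementary degree and type $(-s\lambda,fk_0-k'')$. If $k''\geq k'$, then $\phi_s(a)\cup\phi(b)|_{\bK}$ and $\phi(a\cdot\T_s)\cup\phi(b)$ have depth at most that of the respective top forms. Lemma \ref{symbol}(b) and the two projection formulas give
\begin{equation}\label{pairing}
(\psi(a)\cdot\T_s)\cup\psi(b)=\cores\kappa_K(a'\wedge\res b)=u\,\kappa_{I_1}\big((a\cdot\T_s)\wedge b\big)=u\,\psi(a\cdot\T_s)\cup\psi(b).
\end{equation}
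If $\phi$ is strict, the two ends also agree for $k''<k'$, since both vanish.

Let $z=\psi^{-1}(\psi(a)\cdot\T_s)-u(a\cdot\T_s)$. By $T(k_F)$-equivariance and Lemma \ref{small}(b), its components have types $(s\lambda,k'')$. Suppose $z\neq0$, and let $z_0$ be its component with largest $k''$. Poincar\'e duality for $\bar\ii$ gives a class $b$ as above with $z_0\wedge b\neq0$. By Lemma \ref{symbol}(b),
$$\psi(z)\cup\psi(b)=\kappa_{I_1}(z_0\wedge b)\neq0.$$
This contradicts \eqref{pairing} if $k''\geq k'$ or if $\phi$ is strict.

\smallskip
(b) Choose a positive system $\Psi\subset\Phi$ in which $\alpha$ is simple, and put $Y=\exp\ii_\Psi$ and $Y'=Y\cap K$. Take $a=v_{s\Psi}$. Then $a'$ is a nonzero top form on $\ii_\Psi\cap\kk$, and $\tr(a')$ is a nonzero multiple of $v_\Psi$. Restrict the conclusion of (a) to $Y$. The terms with $k''<k'$ vanish there, by Lemma \ref{symbol}(b). Since $I_1=YK$, the double coset formula gives
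\begin{equation}\label{unip}
\cores^Y_{Y'}\kappa_{Y'}(a')=u\,\kappa_Y(\tr a').
\end{equation}

The group $Y_\alpha=\exp\ii_{\{\alpha\}}$ is a quotient of $Y$, and $Y'$ is the preimage of $Y_\alpha'=\exp\varpi\ii_{\{\alpha\}}$. Write $a'=\eta\wedge\res v$, where $v=v_{\Psi\smallsetminus\{\alpha\}}$ and $\eta$ is a top form on $\varpi\ii_{\{\alpha\}}$. A form on an abelian Lie algebra lifts to the vector group by cup products of linear characters, and $v$ lifts to $\phi(v)$. Lemma \ref{symbol}(b) therefore gives
$$\kappa_{Y'}(a')=\inf\kappa_{Y'_\alpha}(\eta)\cup\psi(v)|_{Y'},\qquad\kappa_Y(\tr a')=\inf\kappa_{Y_\alpha}(\tr\eta)\cup\psi(v)|_Y,$$
where $\inf$ denotes inflation.

We have $\cores\kappa_{Y'_\alpha}(\eta)=\kappa_{Y_\alpha}(\tr\eta)$. Indeed, $Y_\alpha\cong\zp^d$, and an adapted basis and the K\"unneth formula reduce this to $p\zp\subset\zp$, where corestriction sends the character $x\mapsto x/p$ to $x\mapsto x$. Here corestriction commutes with inflation. By the projection formula, the left side of \eqref{unip} equals the nonzero class $\kappa_Y(\tr a')$. Hence $u=1$.
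\end{proof}

\begin{thm}\label{main}
Let $G$ be any split connected reductive group, and assume \textup{(I)} or \textup{(II)}. Then \eqref{formula} makes $\Hh^i(\ii,C)$ an $\cH$-module for all $i$. It is isomorphic to $\Hh^i(I_1,C)$ under \textup{(I)}, and has the same composition factors under \textup{(II)}.
\end{thm}

\begin{proof}
Since $p>h$, the prime $p$ does not divide the index of connection of $\Phi$. So $\ii$ is the direct sum of a central lattice and the lattices of the simple factors of the adjoint group, and $I_1$ is the corresponding product. On both sides, $\T_w$ acts through the K\"unneth decomposition as the tensor product of the operators given by the images of $w$. The central factor contributes the same exterior algebra to both sides, with trivial action. We may therefore assume that $G$ is adjoint and simple.

\smallskip
(a) Assume (I). Outside type $A$, Propositions \ref{quadratic} and \ref{equiv} give an isomorphism commuting with all $\T_s$ and $\T_\omega$. Propositions \ref{typeA} and \ref{equiv} do the same for $\mathrm{GL}_n$. Each of the two cohomologies for $\mathrm{GL}_n$ is that for $\mathrm{PGL}_n$ tensored with $\bigwedge^\bullet C^d$. The result for $\mathrm{PGL}_n$ follows by induction on $i$ and Krull--Schmidt cancellation.

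\smallskip
(b) Assume (II), and take a lifting from Proposition \ref{unram}. Let $\T'_w$ be the operator on $\Hh^i(\bar\ii)$ obtained from $\Hh^i(I_1,C)$ via $\psi$. We first check \eqref{quad} for the operators \eqref{formula}, on classes of type $(\lambda,k)$. If $\alpha^\vee(k_F^\times)$ acts nontrivially on them, the relation reads $\T_s^2=0$, which holds. Otherwise $s\lambda=\lambda$ and $k'=k-d$, by Lemma \ref{small}(c). Proposition \ref{equiv} then shows that $\T_s'$ is nilpotent on the classes with this $\lambda$. It also satisfies $\T_s'^2=-\T_s'$ there. So $\T'_s$ vanishes on them, and hence so does its leading term $\T_s$. Thus \eqref{quad} holds.

Let $\tau$ be a word in the $\T_s$ and $\T_\omega$, and let $\tau'$ be the same word in the primed operators. There are a permutation $\lambda\mapsto\lambda^\tau$ of the tuples occurring in $\bar\cC^\bullet$ and integers $\gamma(\lambda)$ such that $\tau$ sends type $(\lambda,k)$ to $(\lambda^\tau,k+\gamma(\lambda))$. By Proposition \ref{equiv}, $\tau'-\tau$ sends it to types $(\lambda^\tau,k'')$ with $k''<k+\gamma(\lambda)$.

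The sum of $\gamma$ over each cycle of the permutation is at most $0$. To see this, pass to a power of $\tau$ whose product in $\tW$ lies in $\mu(\varpi)T(k_F)$ for some $\mu\in X_*(T)$. If this power has $m$ letters $\T_s$, its shift is $\pm\sum_\sigma\langle\lambda_\sigma,\mu\rangle-md$. But
$$\Big|\sum_\sigma\langle\lambda_\sigma,\mu\rangle\Big|\leq d\sum_{\beta\in\Phi^+}|\langle\beta,\mu\rangle|=d\,\ell(\mu(\varpi))\leq md.$$

We can therefore choose real numbers $b(\lambda)$ with $\gamma(\lambda)+b(\lambda^\tau)\leq b(\lambda)$. The increasing filtration by $k+b(\lambda)$ is preserved by $\tau$ and strictly lowered by $\tau'-\tau$. So $\tau$ and $\tau'$ have the same characteristic polynomial. The Brauer--Nesbitt theorem, applied to the monoid of words, completes the proof.
\end{proof}

\section{Cohomology in all degrees}\label{alldegrees}

\textbf{Apart from Remark \ref{sharp}, we assume (I) or (II) from now on.} Both hypotheses pass to Levi subgroups.

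The root space decomposition grades $\cC^\bullet$ by $\bbZ\Phi$. A monomial of type $(\lambda,k)$ has \emph{total weight} $\sum_\sigma\lambda_\sigma$, which lies in the polytope
$$\cZ_G=\sum_{\beta\in\Phi}[0,d]\,\beta.$$
The maximum of $\langle-,\mu\rangle$ on $\cZ_G$ is $d\,\ell(\mu(\varpi))$. Let $\bar\cC^\circ_G$ be the summand of $\bar\cC^\bullet$ with total weights in the relative interior of $\cZ_G$, and put $\fc_G^i=\Hh^i(\bar\cC_G^\circ)$. As $\cZ_G$ is $W_0$-stable, this is a direct summand of the $\cH$-module $\Hh^i(\ii,C)$.

\begin{lemma}\label{interior}
\begin{enumerate}[(a)]
\item Every $\T_s$ acts by zero on every composition factor of $\fc_G^i$. These factors are thus the composition factors of $\fc_G^i$ as a representation of $\tO$.
\item On the summand of $\fc_G^i$ with $\lambda=0$, the algebra $\cH_\aff$ acts by its trivial character. If $\Phi$ is irreducible, all composition factors of the summand with $\lambda\neq0$ are supersingular.
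\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in eX_*(T)$. On the part of $\cC^\bullet$ of total weight $\nu$, the operator $\T_{\mu(\varpi)}$ is an automorphism multiplied by
$$p^{(d\,\ell(\mu(\varpi))+\langle\nu,\mu\rangle)/e}.$$
If $\nu$ is interior, then $-(1+\epsilon)\nu\in\cZ_G$ for some $\epsilon>0$, so the exponent tends to infinity with $\ell(\mu(\varpi))$. These elements $\mu(\varpi)$ form a subgroup of finite index in $\tW$. Hence $\T_w$ kills $\bar\cC_G^\circ$ once $\ell(w)$ is large. By \eqref{braid}, the ideal generated by the $\T_s$ acts nilpotently, which proves (a).

When $\lambda=0$, the group $T(k_F)$ acts trivially, so \eqref{quad} and $\T_s^2=0$ give $\T_s=0$. When $\lambda\neq0$, apply (a), Lemma \ref{small}(c) and the criterion in Subsection \ref{hecke}.
\end{proof}

\begin{thm}\label{decomp}
For every $i$ there is an isomorphism of $\cH$-modules
$$\Hh^i(\ii,C)\cong\bigoplus_{P=MN}\Ind_{\cH_M}^{\cH}\big(\fc_M^{\,i-d\dim N}\otimes\chi_P\big),$$
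the sum being over the standard parabolic subgroups. The right side is isomorphic to $\Hh^i(I_1,C)$ under \textup{(I)}, and has the same composition factors under \textup{(II)}.
\end{thm}

\begin{proof}
The faces of $\cZ_G$ correspond to the parabolic subgroups $Q=M_QN_Q$ containing $T$. The face attached to $Q$ is the translate of $\cZ_{M_Q}$ by $d$ times the sum of the roots of $N_Q$. A monomial has total weight on this face exactly when it contains every covector of $N_Q$ and none of $N_Q^-$. Write $v_Q=v_S$, where $S$ is the set of roots of $N_Q$. Sorting total weights by the relative interiors of faces gives a decomposition into subcomplexes
$$\bar\cC^\bullet=\bigoplus_Q\bar\cC_Q,\qquad\bar\cC_Q=v_Q\wedge\bar\cC^\circ_{M_Q}.$$
The form $v_Q$ is closed. On covectors of $M_Q$, the differentials for $G$ and for $M_Q$ differ by terms involving covectors of $N_Q$, and these are killed by $v_Q$. Hence $\Hh^i(\bar\cC_Q)\cong\fc_{M_Q}^{\,i-d\dim N_Q}$.

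Fix a standard $P=MN$, and let $\mathfrak m_P$ be the sum of the $\Hh^i(\bar\cC_Q)$ over the conjugates $Q$ of $P^-$. This is an $\cH$-submodule, and $\Hh^i(\ii,C)=\bigoplus_P\mathfrak m_P$.

Let $m\in\tW\cap M$ be positive, and put $y=\det_F(\Ad(m)|\Lie N^-)$. Computing the index of $\ii\cap\Ad(m)^{-1}\ii$ in $\ii$ gives $q^{\ell(m)}=|y|_F\,q^{\ell_M(m)}$. Also $v_{P^-}\circ\Ad(m)=\mathrm N_{F/\qp}(y)v_{P^-}$. Therefore
$$(v_{P^-}\wedge\xi)\cdot\T_m=\varepsilon(y)\,v_{P^-}\wedge(\xi\cdot\T^M_m)=\chi_P(m)^{-1}\,v_{P^-}\wedge(\xi\cdot\T_m^M).$$
So wedging with $v_{P^-}$ is $\cH_M^+$-linear, and induces a homomorphism
\begin{equation}\label{indmap}
\Ind_{\cH_M}^{\cH}\big(\fc_M^{\,i-d\dim N}\otimes\chi_P\big)\longrightarrow\mathfrak m_P.
\end{equation}

Each conjugate of $P^-$ containing $T$ is $Q=w^{-1}P^-w$ for a unique $w\in W_0$ of minimal length in $W_{M,0}w$. For this $w$, the map $\Ad(w)^{-1}$ carries $\ii\cap\Lie M$ onto $\ii\cap\Lie M_Q$. It carries $\ii\cap\Lie N^-$ onto a sublattice of index $q^{\ell(w)}$ in $\ii\cap\Lie N_Q$, since exactly $\ell(w)$ roots of $N^-$ become positive. Hence $\T_w$ maps $\bar\cC_{P^-}$ isomorphically onto $\bar\cC_Q$. It follows that \eqref{indmap} is surjective and that its two sides have the same dimension. The last assertion is Theorem \ref{main}.
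\end{proof}

In particular, the only summand in degrees $i<d\min_{P\neq G}\dim N$ is $\fc_G^i$, while $\Ind_{\cH_M}^{\cH}(\triv\otimes\chi_P)$ is a summand in degree $d\dim N$. When $e=1$ we can make the contribution of $\lambda=0$ explicit in all degrees.

\begin{cor}
Suppose $e=1$. Let $m_1,\dots,m_{\dim T}$ be the exponents of $M$, with central directions counted as $0$. The part of Theorem \ref{decomp} coming from the summand $\lambda=0$ of $\fc_M^*$ is a direct sum of copies of $\Ind_{\cH_M}^{\cH}(\triv\otimes\chi_P)$. Its multiplicity in degree $i$ is the coefficient of $t^i$ in
$$t^{f\dim N}\prod_j\big(1+t^{2m_j+1}\big)^f.$$
\end{cor}

\begin{proof}
It suffices to treat $M=G$. By Lemma \ref{small}(c) and Theorem \ref{main}, the summand $\lambda=0$ has the same dimension in each degree as $\Hh^*(I_1,C)^{T(k_F)}=\Hh^*(I,C)$. Since $e=1$ and $p>h+1$, this has Poincar\'e polynomial $\prod_j(1+t^{2m_j+1})^f$, by \cite[Theorem 1.1]{DLH}.

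Over the Witt vectors of $C$, the summand $\lambda=0$ of $\cC^\bullet$ has rational cohomology equal to that of $f$ copies of $\Lie G$. This has the same Poincar\'e polynomial, so the integral cohomology of the summand is torsion-free. A connected group acts trivially on the cohomology of its Lie algebra in characteristic zero. Hence $\T_w$ acts by $q^{\ell(w)}$.
\end{proof}

\begin{rmk}
Let $G=\mathrm{SL}_2(F)$, with $F$ unramified and $p\geq5$. Each $\bar\ii_\sigma$ is a Heisenberg algebra. Its cohomology has Poincar\'e polynomial $1+t^3$ for $\lambda_\sigma=0$, and $t+t^2$ for $\lambda_\sigma$ equal to either root. So $\Hh^*(I_1,C)$ is the direct sum of:
\begin{itemize}
\item $\triv$, with graded multiplicity $(1+t^3)^f$;
\item the principal series $\Ind_{\cH_T}^{\cH}(\chi_B)$, with graded multiplicity $(t+t^2)^f$;
\item for each nonconstant $\lambda\in(\Phi\cup\{0\})^f$, a supersingular character with graded multiplicity $(1+t^3)^{f-m}(t+t^2)^m$, where $m$ is the number of nonzero entries of $\lambda$.
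\end{itemize}
For $f=1$ this agrees with the calculation in \cite{Ko1}.
\end{rmk}

\begin{rmk}\label{nonss}
Let $G=\mathrm{GL}_4(F)$, with $F$ unramified and $p\geq11$. We show that $\Hh^{3f}(I_1,C)$ is not semisimple. Let $\alpha_0,\dots,\alpha_3$ be the simple affine roots, and let $\xi^\sigma_\beta$ be the covector of weight $\beta$ at $\sigma$. Put
$$a=\prod_\sigma\xi^\sigma_{\alpha_1}\xi^\sigma_{\alpha_3}\xi^\sigma_{\alpha_1+\alpha_2+\alpha_3},\qquad b=\prod_\sigma\xi^\sigma_{\alpha_0}\xi^\sigma_{\alpha_0+\alpha_1}\xi^\sigma_{\alpha_0+\alpha_3}.$$
Each is the only monomial of its weight, and so is a cocycle with nonzero class. By Section \ref{liesect}, $a\cdot\T_{s_0}$ is a nonzero multiple of $b$. The total weight $f\cdot(2,-1,1,-2)$ of $a$ is interior to $\cZ_G$, which is the convex hull of the permutations of $f\cdot(3,1,-1,-3)$. So $\T_{s_0}$ is nonzero on $\fc_G^{3f}$, although it kills every composition factor.
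\end{rmk}

\begin{rmk}\label{sharp}
Suppose $e=1$, $\Phi\neq\emptyset$ and $p\leq2h$. We show that \eqref{formula} does not define an $\cH$-module structure on $\Hh^*(\ii,C)$. Every height from $1$ to $h-1$ occurs among the coroots, so there is $\beta\in\Phi^+$ with $p-1$ dividing $\langle2\rho,\beta^\vee\rangle$. Choose $w\in W_0$ such that $\alpha=w^{-1}\beta$ is simple. Let $s$ be the corresponding reflection, and put $S=w^{-1}\Phi^-$.

The cocycles $v_S$ and $v_{sS}$ have nonzero classes, because their total weights do not occur in lower degree. As $-\alpha\in S$ and $\alpha\notin S$, the form $v_S\cdot\T_s$ is a nonzero multiple of $v_{sS}$. The element $\alpha^\vee([x])$ acts on both by a power of $\mathrm N_{k_F/\mathbb F_p}(x)^{p-1}=1$. So \eqref{quad} would give $v_S\cdot\T_s^2=-v_S\cdot\T_s\neq0$, whereas $\T_s^2=0$ by \eqref{braid}.
\end{rmk}

\end{document}
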